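\documentclass[twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Vertex-independent sum rules and limits for central diffractive
$f_0(980)$ and $f_2(1270)$ production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double-Pomeron production of $f_0(980)$ and $f_2(1270)$ is studied for an
arbitrary Pomeron-Pomeron-meson vertex, with proton-proton rescattering kept to
all orders. Exact sum rules are derived for the dependence of the cross section
on the two rapidity gaps. For purely absorptive rescattering, the logarithmic
slope of the rapidity distribution equals $2\alpha'\langle t_1-t_2\rangle$ with
no survival factor, which gives access to the bare Pomeron slope $\alpha'$. The
energy dependence is bounded from both sides, and the rapidity distribution
from below, for any meson spin. With CMS data as normalization and a stated
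range of soft parameters, we find $d\sigma/dy\,(y=0)<1.1\,(1.7)$ $\mu$b for
$f_0(980)$ and $\sigma>2.0\,(2.3)$ $\mu$b for $f_2(1270)$ at $7\,(14)$ TeV.
\end{abstract}

\maketitle

\section{Introduction}

The mesons $f_0(980)$ and $f_2(1270)$ are prominent in every pion pair spectrum
selected by two rapidity gaps. Their production was measured by WA102 at
$\sqrt s=29.1$ GeV \cite{Kirk} and by STAR, with tagged protons, at 200 GeV
\cite{STAR}. At the LHC, CMS has extracted fiducial cross sections at 5.02 and
13 TeV \cite{CMS}, and CMS and TOTEM have mapped the proton momenta for the
nonresonant continuum \cite{CMSTOTEM}. To turn a fiducial number into $d\sigma/dy$,
or to carry it to another energy, one needs two poorly known ingredients: the
Pomeron-Pomeron-meson vertex and the rescattering of the protons.

Machado \cite{Machado} used two models of the vertex and a constant survival
factor. His main results were an upper limit $d\sigma/dy\simeq27$ $\mu$b for
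$f_0(980)$ and a total cross section of about 1.1 $\mu$b for $f_2(1270)$. The
two models differ by more than an order of magnitude for the scalar meson.
Rescattering in fact depends on the spin structure of the vertex \cite{KKMR}
and on the energy \cite{GLM}, and current calculations include it in the
amplitude. The Durham group uses several diffractive eigenstates \cite{Dime}.
Lebiedowicz, Nachtmann and Szczurek use a tensor Pomeron
\cite{LNS14,LNS16,LNS25}, in which the $f_2$ vertex has seven unknown couplings
and a form factor \cite{LNS20}. Each of these calculations selects a vertex and
then integrates numerically, so its conclusions apply to that vertex only.

Here we obtain results that hold for all vertices at once. We derive exact sum
rules for the absorbed cross section, one of which is free of the opacity, and
bounds that transport a measurement in energy and rapidity. To our knowledge
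these results are new. The tools are not. Regge evolution is diffusion in
impact parameter \cite{Gribov}. Weighted norms of solutions of the diffusion
equation are controlled by the method of Davies \cite{Davies} and by
logarithmic convexity \cite{EKPV}, and we take the survival amplitude as the
weight. We do not compute the absolute normalization, which comes from data.
The next section contains the sum rules, the bounds and their derivations. The
last one gives the limits for the two mesons and their range of validity.

\section{Cross section calculation}

Consider $pp\to p+R+p$ in the double-Regge limit. Let $y$ be the rapidity of
$R$, and let proton 1 move towards negative rapidity. We define
\begin{equation}
Y_{1,2}=\tfrac12Y\pm y,\qquad \bm p_{1,2}=\tfrac12\bm P\pm\bm k ,
\end{equation}
where $Y=\ln(s/s_0)$ and $\bm p_i$ are the transverse momenta of the outgoing
protons. Thus $t_i=-p_i^2$, and $R$ carries transverse momentum $-\bm P$. For a
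bare trajectory $\alpha(t)=1+\epsilon+\alpha't$ the Born amplitude is
\begin{equation}
A=V_\lambda(\bm k,\bm P)\,
e^{Y_1(\epsilon-\alpha'p_1^2)+Y_2(\epsilon-\alpha'p_2^2)} .
\label{born}
\end{equation}
The complex function $V$ is arbitrary. It contains the central vertex, the form
factors, the signature factors and the phase space normalization. The label
$\lambda$ collects the helicities and any decay variables that are invariant
under longitudinal boosts. Both models of Ref.~\cite{Machado} and every
tensor-Pomeron coupling take this form at high energy.

Rescattering conserves $\bm P$ and is diagonal in the impact parameter $\bm b$
conjugate to $\bm k=-i\nabla$. The full amplitude is
\begin{equation}
{\cal M}=D\,A,\qquad D(Y,\bm b)=e^{-\chi+i\theta},
\label{full}
\end{equation}
with $\chi$ and $\theta$ real and bounded, together with their derivatives up
to second order. This covers three cases.

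(a) One channel, where $D$ is the elastic $S$ matrix, as in Ref.~\cite{LNS25}.

(b) Any number of Good-Walker eigenstates \cite{GW} with a common form factor.
Then $D=\overline{g\,e^{-g\chi_0}}$, where $\chi_0$ is the one-Pomeron eikonal,
$g\ge0$ is the product of the couplings of the two eigenstates, and the bar
averages over them, with $\bar g=1$.

(c) Eigenstates with arbitrary form factors, provided that low-mass
dissociation is summed over. By completeness the cross section is then an
incoherent sum over pairs of eigenstates. The pair becomes part of $\lambda$,
and $\chi$ depends on it.

The phase $\theta$ drops out of the cross section. With $N=e^{-\chi}A$ we have
\begin{equation}
W\equiv\frac{d\sigma}{dy}=\sum_\lambda\int d^2P\,d^2b\,|N|^2=(N,N).
\end{equation}
Any fixed selection on $\bm P$ and $\lambda$ may be imposed here. We write
$\langle O\rangle=(N,ON)/W$. For purely absorptive rescattering, $\theta=0$,
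the quantity $\langle p_i^2\rangle$ is the \emph{measured} mean of $|t_i|$. We
assume $W$ to be finite on an open set of $(Y_1,Y_2)$. The Gaussian factor in
Eq.~(\ref{born}) then makes all moments of $\bm p_i$ finite there, which
justifies the differentiations below.

Our first result is the pair of sum rules
\begin{eqnarray}
\frac{\partial\ln W}{\partial Y_i}&=&2\epsilon-2\alpha'\langle p_i^2\rangle
-2\langle U\rangle,\qquad i=1,2,\label{sum}\\
U&=&\partial_Y\chi-\alpha'|\nabla\chi|^2 .\nonumber
\end{eqnarray}
To derive them, note that $\partial A/\partial Y_i=(\epsilon-\alpha'p_i^2)A$
and $e^{-\chi}\bm k\,e^{\chi}=\bm k-i\nabla\chi$. Hence
\begin{equation}
\frac{\partial N}{\partial Y_i}=\left[\epsilon-\partial_Y\chi
-\alpha'(\bm p_i\mp i\nabla\chi)^2\right]N,
\label{evol}
\end{equation}
with the upper sign for $i=1$. The square equals
\[
p_i^2-|\nabla\chi|^2\mp i(\bm p_i\cdot\nabla\chi+\nabla\chi\cdot\bm p_i).
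\]
Its last term is anti-Hermitian, so it does not contribute to
$\partial W/\partial Y_i=2\,{\rm Re}\,(N,\partial N/\partial Y_i)$. This gives
Eq.~(\ref{sum}). The two terms of $U$ compete. The proton grows darker with
energy, while diffusion carries amplitude out of the dark region.

The same $U$ appears for both gaps. It therefore cancels in
$\partial_y=\partial_{Y_1}-\partial_{Y_2}$, and for $\theta=0$ we find
\begin{equation}
\boxed{\ \frac{\partial}{\partial y}\ln\frac{d\sigma}{dy}
=2\alpha'\,\langle t_1-t_2\rangle .\ }
\label{rap}
\end{equation}
Absorption changes both sides of Eq.~(\ref{rap}), but not the relation between
them. For $\theta\ne0$, the operator $\bm k$ on $N$ corresponds to
$\bm k-\nabla\theta$ on ${\cal M}$. Since $p_1^2-p_2^2=2\bm P\cdot\bm k$, the
right-hand side then acquires the term $4\alpha'\langle\bm P\cdot\nabla\theta\rangle$.

We now bound finite steps. The first bound is a ceiling. Let $U\ge u$
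throughout the step, and let $\delta_{1,2}\ge0$ with
$\delta=\delta_1+\delta_2>0$. At fixed $|\bm P|$,
\begin{equation}
\frac{W(Y_1+\delta_1,Y_2+\delta_2)}{W(Y_1,Y_2)}\le
e^{2(\epsilon-u)\delta-2\alpha'P^2\delta_1\delta_2/\delta}.
\label{ceil}
\end{equation}
Indeed, $\bm p_1+\bm p_2=\bm P$ and the Schwarz inequality give
$\delta_1p_1^2+\delta_2p_2^2\ge P^2\delta_1\delta_2/\delta$. Integrating
Eq.~(\ref{sum}) along the straight path then gives Eq.~(\ref{ceil}). In
particular, if $U\ge0$, then $s^{-2\epsilon}d\sigma/dy$ at fixed $y$ cannot
increase with $s$.

For $u=0$, $\delta_1=\delta_2$ and $\chi\to0$ at large $b$, the ceiling is the
best possible. Take $V\propto e^{-ak^2}$ with $a\to\infty$. The amplitude spreads over
$b^2\sim a$, so absorption becomes negligible, and the ratio tends to the
right-hand side of Eq.~(\ref{ceil}).

The second bound is a floor for the step $Y\to Y+\delta$ at fixed $y$. It
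needs the momentum distribution at the initial energy only. Put
$\tau=\alpha'\delta$ and $h=\sup[\chi(Y+\delta,\bm b)-\chi(Y,\bm b)]$. At the
initial energy, put $G=\sup|\nabla\chi|$ and
$\bar t=\frac12\langle p_1^2+p_2^2\rangle$. Whenever the bracket is positive,
\begin{equation}
\frac{W(Y+\delta)}{W(Y)}\ge e^{2\epsilon\delta-2h}
\left[1-\tau\,e^{4\tau G^2}\,\bar t\,\right]^2 .
\label{floor}
\end{equation}
For the derivation, let $T=e^{-\chi}e^{\tau\nabla^2}e^{\chi}$, with $\chi$ and
$N$ taken at the initial energy. Equation (\ref{born}) and the Schwarz
inequality give
\begin{eqnarray}
\|N(Y+\delta)\|&\ge&e^{\epsilon\delta-h}\,\|e^{-\tau P^2/4}TN\|\nonumber\\
&\ge&e^{\epsilon\delta-h}\,
\frac{{\rm Re}\,(N,e^{-\tau P^2/4}TN)}{\|N\|}.
\label{step}
\end{eqnarray}
At fixed $\bm P$ and $\lambda$, the symmetric part of $T$ has the kernel
\[
J=H(r)\cosh[\chi(\bm b)-\chi(\bm b')],\qquad
H(r)=\frac{e^{-r^2/4\tau}}{4\pi\tau},
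\]
where $\bm r=\bm b-\bm b'$. Therefore
\begin{eqnarray*}
{\rm Re}\,(N,TN)&=&\int d^2b\,d^2b'\,J\,|N(\bm b)|^2\\
&-&\frac12\int d^2b\,d^2b'\,J\,|N(\bm b)-N(\bm b')|^2 .
\end{eqnarray*}
The first term is at least $\|N\|^2$, because $J\ge H$. In the second we use
$J\le H\cosh Gr$ and
$\|N(\cdot+\bm r)-N\|\le\|\bm r\cdot\nabla N\|$. After averaging over the
direction of $\bm r$, the subtracted integral is at most $\|\nabla N\|^2$ times
\begin{eqnarray*}
\frac14\int d^2r\,r^2H\cosh Gr
&=&\tau\sum_{n\ge0}\frac{(n+1)!}{(2n)!}(4\tau G^2)^n\\
&\le&\tau\,e^{4\tau G^2}.
\end{eqnarray*}
The last step uses $\binom{2n}{n}\ge n+1$. We insert this in Eq.~(\ref{step}),
and use $e^{-v}(1-w)\ge1-v-w$ for $v,w\ge0$ together with
$k^2+P^2/4=\frac12(p_1^2+p_2^2)$. The result is Eq.~(\ref{floor}).

The third bound concerns the rapidity distribution at fixed energy. Let
$\kappa\ge0$ satisfy $(\bm e\cdot\nabla)^2\chi\le\kappa$ for all unit vectors
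$\bm e$, and put $c=4\alpha'^2\kappa$. At fixed $|\bm P|$,
\begin{equation}
\ln W(y,P)+cP^2y^2\quad\mbox{is convex in }y .
\label{conv}
\end{equation}
To see this, set $K=2\alpha'\bm P\cdot\bm k$ and
$q=2\alpha'\bm P\cdot\nabla\chi$. Equation (\ref{evol}) gives
$\partial_yN=-(K-iq)N$. Hence $\partial_y\ln W=-2\langle K\rangle$ and
\[
\partial_y(N,KN)=-2\|KN\|^2+(N,i[K,q]N).
\]
Since $i[K,q]=4\alpha'^2(\bm P\cdot\nabla)^2\chi$, we obtain
\begin{equation}
\partial_y^2\ln W=4\left(\langle K^2\rangle-\langle K\rangle^2\right)
-8\alpha'^2\langle(\bm P\cdot\nabla)^2\chi\rangle .
\end{equation}
The variance is nonnegative, so $\partial_y^2\ln W\ge-2cP^2$, as claimed.

In $pp$ collisions $W$ is even in $y$ for any selection that is symmetric in
the two beams. An even convex function increases with $|y|$, and so does
$W(y,P)\,e^{cP^2y^2}$. Integrating over $\bm P$ with Jensen's inequality gives
\begin{equation}
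\frac{d\sigma}{dy}(y)\ge\frac{d\sigma}{dy}(0)\,
\exp\left(-c\,\langle P^2\rangle_{y=0}\,y^2\right).
\label{plateau}
\end{equation}
The bounds (\ref{ceil}) and (\ref{plateau}) do not involve $\theta$.

So far the opacity is general. To obtain numbers we take case (b) with a
Gaussian one-Pomeron eikonal and \emph{any} distribution of $g$. With
$C=\overline{g^2}$ and $x=b^2/2B$, write
\[
\omega\equiv C\chi_0=\nu\,e^{-x},\qquad
\nu\propto\frac{e^{\epsilon Y}}{B},\qquad\frac{dB}{dY}=2\alpha' .
\]
Between 5 and 14 TeV we allow
\begin{eqnarray}
&&\epsilon\le0.15,\qquad\alpha'\le0.25\ {\rm GeV}^{-2},\qquad\nu\le6,
\nonumber\\
&&B\ge13\ {\rm GeV}^{-2},\qquad\epsilon B\ge5\alpha' .
\label{class}
\end{eqnarray}
For orientation, the quasi-eikonal model has
$\sigma_{tot}=(4\pi B/C)\int_0^\nu(1-e^{-v})\,dv/v$. The sets
$(C,\nu,B)=(1,\,2.2,\,16)$ and $(1.3,\,4.5,\,14.1)$, with $B$ in GeV$^{-2}$,
both give $\sigma_{tot}\simeq110$ mb, as measured at 13 TeV \cite{TOTEM}.

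The distribution of $g$ can be eliminated. For $\chi=-\ln D$, the derivative
$d\chi/d\chi_0$ is the mean of $g$ with weight $ge^{-g\chi_0}$. The second
derivative is minus the corresponding variance. Thus $m=d\chi/d\omega$
decreases from its initial value 1, and $0<m\le1$. With $\beta=2\alpha'/B$,
\[
\partial_Y\omega=\omega\,[\epsilon+\beta(x-1)],\qquad
\alpha'|\nabla\omega|^2=\beta x\omega^2 ,
\]
and therefore
\begin{equation}
U\ge m\,\omega\left[\epsilon-\beta\,(1-x+\nu xe^{-x})\right].
\end{equation}
For $x\le1$, put $v=1-x$ and use $(1-v)e^v\le1-v^2/2$. This gives
$1-x+6xe^{-x}\le6/e+e/12<2.5$. For $x>1$ the left-hand side is below $6/e$.
Since $\epsilon\ge2.5\beta$, we conclude that $U\ge0$.

Similarly, $\partial_Y\chi\le\epsilon\nu(1+x)e^{-x}\le\epsilon\nu$ and
$|\nabla\chi|\le|\nabla\omega|$. By concavity,
$(\bm e\cdot\nabla)^2\chi\le m\,(\bm e\cdot\nabla)^2\omega$. Maximizing the
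derivatives of the Gaussian, we find
\begin{eqnarray}
&&u=0,\qquad h\le6\epsilon\delta,\qquad
G^2\le\frac{\nu^2}{eB}\le1.02\ {\rm GeV}^2,\nonumber\\
&&\kappa\le2e^{-3/2}\,\frac{\nu}{B},\qquad c\le0.052\ {\rm GeV}^{-2}.
\label{const}
\end{eqnarray}
The same constants hold in case (c) if every pair of eigenstates has a Gaussian
eikonal obeying Eq.~(\ref{class}).

\section{Results and discussions}

We begin with Eq.~(\ref{rap}), which needs none of these parameters. The slope
seen in elastic scattering is not the bare $\alpha'$, because rescattering
itself shrinks the diffraction cone. Equation (\ref{rap}) expresses $\alpha'$ as
the ratio of two observables at a single energy. The closest idea we know is
the extraction of the bare intercept from inclusive spectra, in which eikonal
corrections also cancel \cite{Bylinkin}.

For a beam-symmetric sample both observables vanish at $y=0$. They need not
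vanish if one fixes the decay direction of the $f_2(1270)$, since helicities 0
and $\pm1$ then interfere and produce a term linear in $\bm k$. As an
illustration, a shift $\langle\bm k\rangle$ of 0.2 GeV along $\bm P$, with
$P=0.5$ GeV and $\alpha'=0.25$ GeV$^{-2}$, changes the rate by 10\% per unit
of rapidity. The averages must cover all proton momenta, so tagged data need an
acceptance correction.

For the cross sections we make one further assumption: the mean of $|t_i|$ is at
most $0.25$ GeV$^2$ at the energies and rapidities concerned. For comparison,
the WA102 fits \cite{Kirk} give $0.19$ GeV$^2$ for $f_0(980)$ and $0.23$ GeV$^2$
for $f_2(1270)$. Since $P^2\le2(p_1^2+p_2^2)$, it follows that
$\langle P^2\rangle\le1$ GeV$^2$. Equations (\ref{ceil}), (\ref{floor}) and
(\ref{const}) now give, for every vertex and every spin,
\begin{eqnarray}
W(7)&\le&1.221\,W(5.02),\nonumber\\
W(7)&\ge&0.689\,W(13),\label{ratios}\\
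0.783\,W(13)\le W(14)&\le&1.046\,W(13),\nonumber
\end{eqnarray}
where the argument is $\sqrt s$ in TeV. For a single channel with $\nu\le2.3$,
$B\ge16$ GeV$^{-2}$ and $\epsilon=0.11$, the last window narrows to
$0.94\le W(14)/W(13)\le1.04$.

The normalization is taken from Table~\ref{tab1}. The cuts are $p_T>0.2$ GeV
and $|\eta|<2.4$ for both pions. We treat these values as exclusive cross
sections.\footnote{They are listed in Table 6 of the CMS public record of
analysis FSQ-16-006. The journal version of Ref.~\cite{CMS} quotes exclusive
and semiexclusive production together. All our limits are proportional to the
input, so other values are easily substituted. Residual dissociation leaves
the upper limits valid and multiplies the lower limits by the exclusive
fraction.} We shift each input by two standard deviations in the direction
that weakens the limit. The $\pi^+\pi^-$ branching fractions are
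${\cal B}_0=0.50$ and ${\cal B}_2=0.565$, two thirds of the $\pi\pi$ fractions
used in Ref.~\cite{Machado}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\hline
Meson & $\sqrt s=5.02$ TeV & $\sqrt s=13$ TeV\\
\hline
$f_0(980)$ & $0.40\pm0.14$ & $0.70\pm0.28$\\
$f_2(1270)$ & $2.2\pm0.5$ & $2.3\pm0.6$\\
\hline
\end{tabular}
\caption{CMS fiducial cross sections $\sigma_{fid}$ in the $\pi^+\pi^-$
channel, in $\mu$b, with errors added in quadrature.}
\label{tab1}
\end{table}

For $f_0(980)$ we need an acceptance bound that is uniform in $P$. In the meson
rest frame the pion has momentum $p^*=0.47$ GeV and an isotropic direction
$\bm n$. Let $n_z$ be the component along the beam, and $n_\perp$ the component
normal to both the beam and $\bm P$. The transverse boost changes neither of
these momentum components. If $|n_\perp|>n_0=0.43$, both pions have $p_T>0.2$
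GeV, and their rapidities differ from $y$ by at most $|n_z/n_\perp|$. Such a
pion passes the $\eta$ cut whenever its rapidity is below 2.2 in magnitude.

The event is thus accepted for $|y|<\ell=2.2-|n_z/n_\perp|$, and $\ell>0$ in
this region. The mean length of the interval, counted as zero for
$|n_\perp|<n_0$, is
\[
4.4\,(1-n_0)-\frac4\pi\int_{n_0}^1\frac{\sqrt{1-n^2}}{n}\,dn=1.76 .
\]
By Eq.~(\ref{plateau}), the rapidity distribution averaged over the interval is
at least $1-0.052\,\ell^2/3\ge0.916$ times its central value. Hence
\begin{equation}
\frac{d\sigma[f_0]}{dy}(0)\le\frac{\sigma_{fid}}{1.6\,{\cal B}_0}.
\label{f0}
\end{equation}
This gives $0.86$ $\mu$b at 5.02 TeV and $1.59$ $\mu$b at 13 TeV, which
Eq.~(\ref{ratios}) carries to 7 and 14 TeV. Moreover, Eq.~(\ref{rap}) implies
$|\partial_y\ln W|\le0.125$. The integral over $|y|<5$ is therefore at most
$13.9$ times the central value.

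For $f_2(1270)$ we make no assumption on the polarization. The meson rapidity
lies between those of the pions, so
$\sigma(|y|<2.4)\ge\sigma_{fid}/{\cal B}_2$. The function
$\varphi(y)=W(y,P)\,e^{cP^2y^2}$ is nondecreasing for $y\ge0$, and thus
\[
\int_0^{2.4}\!W\,dy\le2.4\,\varphi(2.4),\quad
W(y)\ge\varphi(2.4)\,e^{-cP^2y^2}
\]
for $y\ge2.4$. Averaging over $P$ with Jensen's inequality, we get
\begin{eqnarray}
\sigma[f_2](|y|<5)&\ge&\frac{\sigma_{fid}}{{\cal B}_2}
\left[1+\frac1{2.4}\int_{2.4}^5e^{-0.052y^2}dy\right]\nonumber\\
&\ge&1.53\,\frac{\sigma_{fid}}{{\cal B}_2}.
\label{f2}
\end{eqnarray}
This is $3.0$ $\mu$b at 13 TeV, and Eq.~(\ref{ratios}) again supplies the other
energies.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$\sqrt s=7$ TeV} & \multicolumn{2}{c}{$\sqrt s=14$ TeV}\\
 & Here & Ref.~\cite{Machado} & Here & Ref.~\cite{Machado}\\
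\hline
$f_0$: $\frac{d\sigma}{dy}(0)$ & $<1.1$ & 26.9 & $<1.7$ & 27.1\\
$f_0$: $\sigma$ & $<15$ & 369 & $<24$ & 407\\
$f_2$: $\sigma$ & $>2.0$ & 1.08 & $>2.3$ & 1.11\\
\hline
\end{tabular}
\caption{Vertex-independent limits on the double-Pomeron cross sections, in
$\mu$b. Our $\sigma$ refers to $|y|<5$, and that of Ref.~\cite{Machado} to all
rapidities.}
\label{tab2}
\end{table}

The limits are collected in Table~\ref{tab2}. The upper limit on the central
$f_0(980)$ yield falls by a factor of 24 at 7 TeV and about 16 at 14 TeV. The
earlier $f_2(1270)$ estimate lies below our lower limit. The scale of these
changes comes from the CMS data. What the bounds add is that no choice of
vertex, polarization or eigenstate couplings within our assumptions can undo
them. The two-photon and photon-Odderon rates found for $f_2(1270)$ in
Ref.~\cite{Machado} are below 0.2\% and 2\% of the lower limit, so it is
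consistent to neglect them in the input.

The range of validity is as follows. Equations (\ref{sum})--(\ref{plateau}) are
exact consequences of Eqs.~(\ref{born}) and (\ref{full}). Those equations
assume a linear bare trajectory, and they omit secondary Reggeons, enhanced
diagrams and meson-proton rescattering. For eigenstates of unequal size, as in
Ref.~\cite{Dime}, the results apply to the sum over low-mass dissociation and
not to the exclusive part alone. The numbers in Table~\ref{tab2} depend in
addition on Eq.~(\ref{class}), on the bound for the mean $|t|$, on the
branching fractions, and on the resonance fit made by CMS.

In summary, we have determined how the absorbed double-Pomeron cross section can
depend on energy and rapidity when the central vertex is left arbitrary. The
slope of the rapidity distribution obeys a sum rule with no survival factor,
from which the bare Pomeron slope can be measured. The growth with energy lies
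between an optimal ceiling and a floor fixed at a single energy, and the
rapidity distribution cannot fall faster than a known Gaussian. For
$f_0(980)$ and $f_2(1270)$, these results replace estimates tied to a
particular vertex by limits that every vertex must satisfy.

\begin{thebibliography}{99}
\bibitem{Kirk} A. Kirk, Phys. Lett. B {\bf 489}, 29 (2000), hep-ph/0008053.
\bibitem{STAR} STAR Collaboration, JHEP {\bf 07}, 178 (2020), arXiv:2004.11078.
\bibitem{CMS} CMS Collaboration, Eur. Phys. J. C {\bf 80}, 718 (2020),
arXiv:2003.02811; public results of CMS-FSQ-16-006.
\bibitem{CMSTOTEM} CMS and TOTEM Collaborations, arXiv:2401.14494.
\bibitem{Machado} M. V. T. Machado, {\it Investigating the central diffractive
$f_0(980)$ and $f_2(1270)$ meson production at the LHC}, arXiv preprint
(December 2011).
\bibitem{KKMR} A. B. Kaidalov, V. A. Khoze, A. D. Martin and M. G. Ryskin,
Eur. Phys. J. C {\bf 31}, 387 (2003).
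\bibitem{GLM} E. Gotsman, E. Levin and U. Maor, hep-ph/9804404.
\bibitem{Dime} L. A. Harland-Lang, V. A. Khoze and M. G. Ryskin,
arXiv:1312.4553.
\bibitem{LNS14} P. Lebiedowicz, O. Nachtmann and A. Szczurek, Annals Phys.
{\bf 344}, 301 (2014).
\bibitem{LNS16} P. Lebiedowicz, O. Nachtmann and A. Szczurek, Phys. Rev. D
{\bf 93}, 054015 (2016).
\bibitem{LNS25} P. Lebiedowicz, O. Nachtmann and A. Szczurek, Phys. Rev. D
{\bf 112}, 034016 (2025); arXiv:2609.39503.
\bibitem{LNS20} P. Lebiedowicz, O. Nachtmann and A. Szczurek, arXiv:1901.07788.
\bibitem{Gribov} V. N. Gribov, hep-ph/0006158.
\bibitem{Davies} E. B. Davies, Amer. J. Math. {\bf 109}, 319 (1987).
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega,
arXiv:0802.1608, Lemmas 1 and 2.
\bibitem{GW} M. L. Good and W. D. Walker, Phys. Rev. {\bf 120}, 1857 (1960).
\bibitem{TOTEM} TOTEM Collaboration, Eur. Phys. J. C {\bf 79}, 103 (2019).
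\bibitem{Bylinkin} A. A. Bylinkin and M. G. Ryskin, arXiv:1404.4739.
\end{thebibliography}

\end{document}
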